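\documentclass[11pt,a4paper]{article}
\usepackage[a4paper, total={6.6in, 9.6in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sm}{\setminus}
\newcommand{\tK}{\tau_{\mathrm K}}
\newcommand{\tH}{\tau_{\mathrm H}}
\renewcommand{\emptyset}{\varnothing}
\title{Flimsy Spaces via Crossing Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A space is \emph{$n$-flimsy} if every set of $n$ points disconnects it and no smaller set does.
  Khanfir and Seguin proved that this is impossible for $n\geq 3$, whether connectedness is understood in the usual sense, through paths, or through big paths.
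  We give a short proof of their theorem, based on a configuration of five points.
  The two lemmas that it uses also yield their classification of $2$-flimsy spaces, in all three senses.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}

One point is enough to cut a line, and a circle needs two, wherever they are placed.
Is there a space that needs three, wherever they are placed?
The question was posed in 2018 on \texttt{math.stackexchange} (question 2939445) by the user ``Babelfish'', to whom the following term is due.

\begin{definition}\label{def:flimsy}
  A topological space $X$ with more than $n$ points is \emph{$n$-flimsy} if $X\sm S$ is connected for all $S\subseteq X$ with $|S|<n$, and for no $S\subseteq X$ with $|S|=n$.
\end{definition}

Khanfir and Seguin \cite{KS} showed that the answer is negative, and classified the compact $2$-flimsy spaces.
Non-existence had previously been proved for locally compact spaces; see \cite[\S1.1]{KS} for references.
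The case $n=2$ has older roots.
Moore's characterization of the circle \cite{Moore}, \cite[Theorem~28.14]{Willard} settles it for compact metric spaces, and Kok \cite{Kok} studied cyclic orderability of connected spaces without assuming compactness.

\paragraph{Other notions of connectedness.}
A \emph{big interval} is a linearly ordered set with at least two points whose order topology is compact and connected.
A continuous map defined on a big interval is a \emph{big path}, and gluing the two ends of a big interval produces a \emph{big circle}.
Reading ``path-connected'' or ``big-path-connected'' for ``connected'' in Definition~\ref{def:flimsy} gives the \emph{$n$-path-flimsy} and \emph{$n$-big-path-flimsy} spaces of \cite{KS}.

\subsection{Main results}

All the theorems in this subsection are those of \cite[\S1.2]{KS}; our contribution is a shorter route to them.
The principal one is the following.

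\begin{theorem}[proved in Section~\ref{sn:split}]\label{thm:main}
  If $n\geq 3$, no topological space is $n$-flimsy, $n$-path-flimsy or $n$-big-path-flimsy.
\end{theorem}

When $n=2$, the topology can be adjusted canonically so as to become compact and Hausdorff.

\begin{theorem}[proved in Section~\ref{sn:top}]\label{thm:top}
  Every $2$-flimsy space $(X,\tau)$ is Hausdorff, and exactly one topology $\tK\subseteq\tau$ is compact and $2$-flimsy.
  It is generated by the $\tau$-components of the sets $X\sm\{x,y\}$, $x\neq y$.
  Passing from $\tau$ to $\tK$ changes neither the connected sets nor the open connected sets.
\end{theorem}

\begin{theorem}[proved in Section~\ref{sn:path}]\label{thm:path}
  Every $2$-path-flimsy space $(X,\tau)$ is compact, and exactly one topology $\tH\supseteq\tau$ is Hausdorff and $2$-path-flimsy.
  It is generated by the path components, for $\tau$, of the sets $X\sm\{x,y\}$, $x\neq y$.
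  Passing from $\tau$ to $\tH$ changes neither the paths nor the path-connected sets.
  All of this remains true with ``big path'' in place of ``path''.
\end{theorem}

The spaces obtained in this way are identified by the last two theorems.

\begin{theorem}[proved in Section~\ref{sn:class}]\label{thm:class}
  Each of the following conditions on a space $X$ implies the others:
  \begin{enumerate}[label=(\roman*),nosep]
    \item $X$ is compact and $2$-flimsy;
    \item $X$ is Hausdorff and $2$-big-path-flimsy;
    \item $X$ is $2$-flimsy and $2$-big-path-flimsy;
    \item $X$ is a big circle.
  \end{enumerate}
  In such a space, the connected subsets and the big-path-connected subsets coincide.
\end{theorem}

\begin{theorem}[proved in Section~\ref{sn:class}]\label{thm:circle}
  Up to homeomorphism, $\mathbb S^1$ is the only Hausdorff $2$-path-flimsy space.
\end{theorem}

\subsection{The argument, informally}

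Suppose that $X$ is $3$-flimsy and that $\{x,y,z\}$ separates $a$ from $b$.
In a $2$-flimsy space, separation of pairs is mutual, like the crossing of chords in a circle.
Applied to $X\sm\{z\}$, this says that $z$ separates $x$ from $y$ in $X\sm\{a,b\}$.
By symmetry, each of $x,y,z$ then lies between the other two in the connected space $X\sm\{a,b\}$, which is absurd.

\paragraph{Comparison with earlier proofs.}
The proof of Theorem~\ref{thm:main} in \cite[\S3]{KS} goes through a structure theory of $2$-flimsy spaces.
It shows that a pair of points leaves exactly two components, deduces that complements of connected sets are connected, and then computes the intersection of two overlapping arcs.
The mutual separation of pairs is derived afterwards from that computation.
Here it is proved first, in a few lines (Lemma~\ref{lem:cross}), and none of those three steps is needed.
For the classification, we reduce both path notions to ordinary connectedness.
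This avoids the fourth connectivity axiom of \cite{KS}, whose verification for big paths is a transfinite recursion.
We also do without Huntington's theory of separation relations and the theorem that path-connected Hausdorff spaces are arcwise connected.

Several ingredients are borrowed.
Lemma~\ref{lem:add} is classical for ordinary connectedness \cite{KK}, and our proof for paths adapts the verification of axiom (C3) in \cite[\S5]{KS}.
The mutual separation of cut pairs is familiar in continuum theory; see for instance \cite[Lemma~15]{PS}.
Proposition~\ref{prop:coarser} follows the classical method of ordering two arcs by their cut points \cite[\S28]{Willard}, and results of this kind for non-compact $\mathrm T_1$ spaces go back to \cite{Kok}.
The reduction to $n=3$, the final topology of Section~\ref{sn:path}, and the idea of proving compactness by covering the space with two paths all appear in \cite{KS}.

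\subsection{Outline}

Section~\ref{sn:prelim} collects textbook facts that are needed only for the classification.
Section~\ref{sn:split} can be read on its own and contains the entire proof of Theorem~\ref{thm:main}.
Sections~\ref{sn:top}--\ref{sn:class} treat the case $n=2$.
Appendix~\ref{sn:axioms} proves the version of Theorem~\ref{thm:main} for abstract connectivity spaces.
We do not revisit the examples of \cite{KS}, or its classification of abstract $2$-flimsy connectivity spaces.

\section{Preliminaries}\label{sn:prelim}

\subsection{Linear continua}

A \emph{linear continuum} is a dense, order-complete linear order with at least two points, carrying its order topology.
We use the following standard facts; see \cite[\S\S16, 24, 26, 27]{Munkres} and \cite[26G]{Willard}, and \cite[\S11]{Cantor} for \ref{f:cantor}.

\begin{enumerate}[label=(F\arabic*)]
  \item\label{f:lin}
    A linear order with at least two points has a connected order topology if and only if it is a linear continuum.
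    A linear continuum is Hausdorff, its connected subsets are its intervals, and on these the subspace and order topologies agree.
    It is compact, that is, a big interval, if and only if it has a minimum and a maximum.
  \item\label{f:cantor}
    A separable big interval is order-isomorphic to the real interval $[0,1]$.
  \item\label{f:ch}
    A Hausdorff topology contained in a compact topology is equal to it.
\end{enumerate}

By \ref{f:lin}, intervals of a linear continuum are big-path-connected, and big-path-connected sets are connected.

\subsection{Big circles}

\begin{lemma}\label{lem:circle}
  Let $Z$ be a big circle.
  \begin{enumerate}[label=(\roman*),nosep]
    \item $Z$ is compact and Hausdorff, and $Z\sm\{e\}$ is a linear continuum without ends for each $e\in Z$.
    \item Connected subsets of $Z$ are big-path-connected, and $Z$ is $2$-flimsy and $2$-big-path-flimsy.
    \item The components of the sets $Z\sm\{x,y\}$, $x\neq y$, form a base for the topology of $Z$.
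  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) Let $Z$ be obtained by gluing the ends $0$ and $1$ of a big interval.
  Then $Z$ is compact and $\mathrm T_1$, and the complement of the gluing point is the linear continuum $(0,1)$.
  For $0<t<1$, the same space is obtained from the big interval formed by $[t,1]$ followed by $[0,t]$, so any point can serve as the gluing point.
  Any two points lie in some open Hausdorff subspace $Z\sm\{e\}$, so $Z$ is Hausdorff.

  (ii) The space $Z$ is the image of a big path, and any other connected subset is an interval of some $Z\sm\{e\}$.
  This gives the first claim.
  The second follows, since $Z\sm\{x\}$ is connected while $Z\sm\{x,y\}$ consists of two disjoint non-empty open rays of $Z\sm\{x\}$.

  (iii) We have just seen that these components are open.
  The intervals $(x,y)$, for $e\in Z$ and $x<y$ in $Z\sm\{e\}$, form a base of $Z$.
  Such an interval is connected and open, and it is closed in $Z\sm\{x,y\}$ because $[x,y]$ is compact.
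  It is therefore a component of $Z\sm\{x,y\}$.
\end{proof}

\section{Splittings of flimsy spaces}\label{sn:split}

Fix one of the three notions of connectedness.
In this section, the words \emph{connected} and \emph{flimsy} refer to that notion, and \emph{path} means big path if the notion is big-path-connectedness.
The ends of the domain of a path are always denoted by $0$ and $1$.

\subsection{Splittings}

\begin{definition}
  A \emph{splitting} $Y=U\mid V$ of a space $Y$ is a partition into two non-empty sets such that
  \begin{itemize}[nosep]
    \item for ordinary connectedness: $U$ and $V$ are open in $Y$;
    \item for the two path notions: no path in $Y$ meets both $U$ and $V$.
  \end{itemize}
  It \emph{separates} two points if one of them lies in $U$ and the other in $V$.
\end{definition}

In all three cases, $Y$ has a splitting exactly when it is not connected (for paths, take a path component as $U$), and a connected subset of $Y$ lies on one side of any splitting.
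Also, two connected sets that meet have a connected union.

\begin{lemma}\label{lem:add}
  If $Y$ is connected, $p\in Y$ and $Y\sm\{p\}=U\mid V$, then $U\cup\{p\}$ is connected.
\end{lemma}

\begin{proof}
  \emph{Ordinary connectedness.}
  Suppose that $U\cup\{p\}=P\mid Q$ with $p\in P$.
  Then $Q$ is clopen in $U\cup\{p\}$, hence in $U$, hence in $U\cup V$.
  Being a clopen subset of each of the subspaces $U\cup\{p\}$ and $U\cup V$, it is clopen in their union $Y$, a contradiction.

  \emph{Paths.}
  Let $u\in U$, let $\gamma$ be a path in $Y$ from $u$ to $p$, and let $t$ be the first time at which $\gamma$ lies in the closed set $\overline{\{p\}}$.
  Put $\delta=\gamma$ on $[0,t]$ and $\delta=p$ on $(t,1]$.
  For $W$ open in $Y$, the set $\delta^{-1}(W)$ equals $\gamma^{-1}(W)\cup(t,1]$ if $p\in W$.
  If $p\notin W$, then $\gamma(t)\notin W$, and it equals $\gamma^{-1}(W)\cap[0,t)$.
  So $\delta$ is a path from $u$ to $p$.
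  Whenever $\delta(s)\neq p$, the set $\delta([0,s])$ avoids $p$ and thus lies in $U$.
  Hence $\delta$ stays in $U\cup\{p\}$.
\end{proof}

\begin{lemma}[Crossing pairs]\label{lem:cross}
  Let $a,b,x,y$ be distinct points of a $2$-flimsy space $X$.
  If some splitting of $X\sm\{x,y\}$ separates $a$ and $b$, then every splitting of $X\sm\{a,b\}$ separates $x$ and $y$.
\end{lemma}

\begin{proof}
  Let $X\sm\{a,b\}=U\mid V$.
  Lemma~\ref{lem:add}, applied to $X\sm\{b\}$ and to $X\sm\{a\}$, shows that $U\cup\{a\}$ and $U\cup\{b\}$ are connected.
  Their union is a connected set containing $a$ and $b$, so it cannot lie in $X\sm\{x,y\}$.
  Thus $U$ contains $x$ or $y$, and by symmetry so does $V$.
\end{proof}

\subsection{There are no \texorpdfstring{$3$}{3}-flimsy spaces}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Deleting $n-3$ points from an $n$-flimsy space leaves a $3$-flimsy space $X$.
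  Take distinct $x,y,z\in X$, and two points $a,b$ separated by a splitting of $X\sm\{x,y,z\}$.
  The set $Y:=X\sm\{a,b\}$ is connected, and there are splittings
  \[
    Y\sm\{z\}=U\mid V
    \qquad\text{and}\qquad
    Y\sm\{y\}=U'\mid V'.
  \]
  By Lemma~\ref{lem:cross} in the $2$-flimsy space $X\sm\{z\}$, the first separates $x$ and $y$; say $x\in U$ and $y\in V$.
  By the same lemma in $X\sm\{y\}$, the second separates $x$ and $z$.
  But by Lemma~\ref{lem:add}, $U\cup\{z\}$ is a connected subset of $Y\sm\{y\}$ containing both $x$ and $z$, a contradiction.
\end{proof}

\subsection{Points are closed}

The case $n=2$ requires one more consequence of Lemma~\ref{lem:cross}.

\begin{corollary}\label{cor:T1}
  A space $X$ that is $2$-flimsy in any of the three senses is $\mathrm T_1$.
\end{corollary}

\begin{proof}
  Given $x\neq y$, choose $a,b$ separated by a splitting of $X\sm\{x,y\}$.
  The set $X\sm\{a,b\}$ has a splitting, which separates $x$ and $y$ by Lemma~\ref{lem:cross}.
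  So $\{x,y\}$ is not connected.
  If $y$ were in $\overline{\{x\}}$, however, sending the real interval $[0,1)$ to $x$ and $1$ to $y$ would define a path, and $\{x,y\}$ would be connected in all three senses.
\end{proof}

\section{Flimsy topological spaces}\label{sn:top}

The words \emph{connected} and \emph{flimsy} now resume their ordinary meaning.

\begin{proposition}\label{prop:coarser}
  If $(X,\tau)$ is $2$-flimsy, then some topology $\kappa\subseteq\tau$ makes $X$ a big circle.
\end{proposition}

\begin{proof}
  Fix $p\neq q$ and a splitting $X\sm\{p,q\}=A\mid B$.
  The set $J:=A\cup\{p,q\}$ is connected, because $A\cup\{p\}$ and $A\cup\{q\}$ are connected by Lemma~\ref{lem:add}.
  It is closed, because $B$ is open in $X$ by Corollary~\ref{cor:T1}.
  We order $J$ as follows.

  Fix $b\in B$.
  For $x\in A$, a splitting of $X\sm\{x,b\}$ separates $p$ and $q$ by Lemma~\ref{lem:cross}, so it induces a splitting $J\sm\{x\}=L_x\mid R_x$ with $p\in L_x$ and $q\in R_x$.
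  Put also $L_p=R_q=\emptyset$, $R_p=J\sm\{p\}$ and $L_q=J\sm\{q\}$.
  For every $x\in J$, the sets $L_x$ and $R_x$ are open in $J$.
  By Lemma~\ref{lem:add}, $L_x\cup\{x\}$ and $R_x\cup\{x\}$ are connected, and they contain $p$ and $q$ respectively.
  A connected subset of $J\sm\{y\}$ containing $p$ lies in $L_y$, and symmetrically for $q$, so
  \begin{equation}\label{eq:order}
    y\in R_x\implies L_x\cup\{x\}\subseteq L_y,
    \qquad\qquad
    x\in L_y\implies R_y\cup\{y\}\subseteq R_x.
  \end{equation}
  In particular, the conditions $y\in R_x$ and $x\in L_y$ are equivalent; write $x<y$ when they hold.
  This relation is transitive by \eqref{eq:order}, and satisfies trichotomy because $J=L_x\sqcup\{x\}\sqcup R_x$.
  It is thus a linear order, with minimum $p$ and maximum $q$, whose open rays are the sets $L_x$ and $R_x$.
  Its order topology is coarser than the connected topology $\tau|_J$, so $(J,<)$ is a big interval by \ref{f:lin}.

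  In the same way, the closed set $J':=B\cup\{p,q\}$ carries a coarser topology making it a big interval from $q$ to $p$.
  Gluing these two big intervals at $p$ and $q$ gives a big circle $(X,\kappa)$.
  The identity $(X,\tau)\to(X,\kappa)$ is continuous on each of the closed sets $J$ and $J'$, so $\kappa\subseteq\tau$.
\end{proof}

Since big circles are Hausdorff, \ref{f:ch} gives the following.

\begin{corollary}\label{cor:compact}
  A compact $2$-flimsy space is a big circle.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
  By Lemma~\ref{lem:circle} and Corollary~\ref{cor:compact}, the compact $2$-flimsy topologies are exactly the big circle topologies.
  Proposition~\ref{prop:coarser} provides one inside $\tau$, so $\tau$ is Hausdorff.
  Let $\kappa\subseteq\tau$ be any such topology.

  Sets that are $\tau$-connected are $\kappa$-connected, and $X$ is connected and open for both topologies.
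  Let $C\neq X$ be $\kappa$-connected, and pick $e\notin C$.
  Then $C$ is an interval of $Y:=X\sm\{e\}$, ordered as in Lemma~\ref{lem:circle}(i).
  For $x<y$ in $Y$, the retraction
  \[
    Y\longrightarrow[x,y],\qquad z\longmapsto\max(x,\min(z,y))
  \]
  is continuous for the topologies induced by $\tau$, since it is constant or the identity on each of the relatively closed sets $\{z\leq x\}$, $[x,y]$ and $\{z\geq y\}$.
  As $Y$ is $\tau$-connected, so is every $[x,y]$, and therefore so is $C$.

  Suppose moreover that $C$ is $\tau$-open.
  If $C$ had a maximum $x$, then for $y>x$ the set $\{x\}=C\cap[x,y]$ would be $\tau$-clopen in $[x,y]$, which is impossible.
  Likewise $C$ has no minimum, so it is $\kappa$-open.

  Thus $\tau$ and $\kappa$ have the same connected sets and the same open connected sets.
  By Lemma~\ref{lem:circle}(iii), $\kappa$ is then generated by the $\tau$-components of the sets $X\sm\{x,y\}$, which also proves its uniqueness.
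\end{proof}

\section{Path-flimsy and big-path-flimsy topological spaces}\label{sn:path}

In this section, \emph{path} may be read throughout as ordinary path, or throughout as big path.
Let $(X,\tau)$ be $2$-path-flimsy, and consider the topology
\[
  \hat\tau:=\{\,W\subseteq X \mid \gamma^{-1}(W)\text{ is open for every path $\gamma$ in }(X,\tau)\,\}.
\]
By construction, $\tau\subseteq\hat\tau$, and the two topologies have the same paths.

\begin{proposition}\label{prop:final}
  For finite $S\subseteq X$, the $\hat\tau$-components of $X\sm S$ are its path components.
  Moreover, $X$ is covered by two paths, and $(X,\hat\tau)$ is a big circle.
\end{proposition}

\begin{proof}
  The set $X\sm S$ is $\tau$-open by Corollary~\ref{cor:T1}.
  Let $K$ be one of its path components.
  A path $\gamma$ with $\gamma(t)\in K$ maps some open interval containing $t$ into $X\sm S$, hence into $K$.
  So $K$ is $\hat\tau$-open.
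  It is also $\hat\tau$-connected, being path-connected for $\hat\tau$.
  This proves the first assertion, and shows that $(X,\hat\tau)$ is $2$-flimsy.

  Take a splitting $X\sm\{p,q\}=A\mid B$ in the sense of paths, a point $b\in B$, and a path $\gamma$ from $p$ to $q$ in $X\sm\{b\}$.
  For each $x\in A$, Lemma~\ref{lem:cross} shows that no path joins $p$ to $q$ in $X\sm\{x,b\}$, so $\gamma$ visits $x$.
  Thus $\gamma$ covers $A\cup\{p,q\}$, and by symmetry a second path covers $B$.
  It follows that $(X,\hat\tau)$ is compact, and Corollary~\ref{cor:compact} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
  Since $\hat\tau$ is compact, so is $\tau$.
  The topology $\tH:=\hat\tau$ is Hausdorff.
  It has the same paths as $\tau$, hence the same path-connected sets, so it is $2$-path-flimsy.
  It has the stated generators by Proposition~\ref{prop:final} and Lemma~\ref{lem:circle}(iii).

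  Let $\sigma\supseteq\tau$ be any Hausdorff $2$-path-flimsy topology.
  Every path for $\sigma$ is a path for $\tau$, so $\hat\tau\subseteq\hat\sigma$.
  The topology $\hat\sigma$ is compact by Proposition~\ref{prop:final}, and it contains the Hausdorff topologies $\sigma$ and $\hat\tau$.
  By \ref{f:ch}, $\sigma=\hat\sigma=\hat\tau$.
\end{proof}

\section{The classification}\label{sn:class}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
  By Lemma~\ref{lem:circle}, condition (iv) implies (i), (ii), (iii) and the final assertion.
  Condition (iii) implies (i) by Theorem~\ref{thm:path}, and (i) implies (iv) by Corollary~\ref{cor:compact}.
  If $(X,\tau)$ satisfies (ii), then $\tau=\hat\tau$ by \ref{f:ch}, so (iv) holds by Proposition~\ref{prop:final} for big paths.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circle}]
  The circle $\mathbb S^1$ is clearly Hausdorff and $2$-path-flimsy.
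  If $(X,\tau)$ is such a space, then $\tau=\hat\tau$ by \ref{f:ch}.
  By Proposition~\ref{prop:final}, $X$ is a big circle covered by two ordinary paths, so it is separable.
  Let $L$ be a big interval from which $X$ is obtained.
  With its ends removed, $L$ is an open subspace of $X$, so $L$ is separable too.
  By \ref{f:cantor}, $L\cong[0,1]$, and hence $X\cong\mathbb S^1$.
\end{proof}

\appendix
\section{Flimsy connectivity spaces}\label{sn:axioms}

Theorem~\ref{thm:main} is proved in \cite[\S3.3]{KS} in an axiomatic setting, to which the five-point argument adapts.
Suppose that certain subsets of a set $X$ are declared \emph{connected}, subject to the following rules.
\begin{enumerate}[label=(C\arabic*)]
  \item Singletons are connected.
  \item\label{c:union} A family of connected sets with a common point has a connected union.
  \item\label{c:comp} If $Y$ is connected, $p\in Y$, and $K$ is a component of $Y\sm\{p\}$, then $Y\sm K$ is connected.
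\end{enumerate}
Here the components of a set are its maximal connected subsets, which partition it by the first two rules.
Definition~\ref{def:flimsy} still makes sense.

\begin{theorem}
  Under these rules, $X$ is not $n$-flimsy for any $n\geq3$.
\end{theorem}

\begin{proof}
  The rules pass to subsets, so we may again suppose that $X$ is $3$-flimsy.
  Take distinct $x,y,z$, take $a,b$ in different components of $X\sm\{x,y,z\}$, and let $Y$ be the connected set $X\sm\{a,b\}$.

  We may assume that the component $K$ of $y$ in $Y\sm\{z\}$ contains $x$.
  Indeed, if it does not, then by \ref{c:comp} the set $Y\sm K$ is a connected subset of $Y\sm\{y\}$ containing $x$ and $z$, and we exchange the names of $y$ and $z$.

  As $K$ is a component of $X\sm\{a,b,z\}$, the sets $(X\sm\{a,z\})\sm K$ and $(X\sm\{b,z\})\sm K$ are connected by \ref{c:comp}.
  They meet, because the disconnected set $X\sm\{a,b,z\}$ is not equal to $K$.
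  Their union is connected by \ref{c:union}, contains $a$ and $b$, and avoids $x$, $y$ and $z$.
  This contradicts the choice of $a$ and $b$.
\end{proof}

\end{document}
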